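\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\medskip}
\newcommand{\M}{{\cal M}}
\newcommand{\Cr}{{\cal C}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\title{\bf The Instanton Gas and the Boundary of Moduli Space}
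\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop approximation to pure $SU(N)$ Yang-Mills theory puts a
measure on each instanton moduli space. In the dilute approximation
the resulting gas has an infrared divergence, and it has been asked
since the late 1970s whether the exact multi-instanton measure removes
it. We prove that it does on a cubic four-torus with one unit of
't~Hooft flux. The total mass in charge $k$ is finite, and equals
$k^{-11Nk/12}$ up to a factor $e^{O(k)}$. Hence the sum over $k$
converges, its logarithm is comparable to the volume, and most of the
charge is carried by instantons whose size does not grow with the box.

The proof uses differential forms on moduli space attached to points
of the four-manifold. Their wedge products are positive, and have
integrals that do not depend on the points. Since a small bubble forces
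several points close together, this bounds the measure of the whole
boundary region, uniformly in the charge.
\end{abstract}

\section{Introduction}\label{intro}

Moduli spaces of instantons were first wanted as domains of
integration. Physicists hoped to approximate the Yang-Mills functional
integral by a sum of finite-dimensional integrals, one for each value
of the topological charge. The integrals that have since come to be
understood are those with topological content, as in Donaldson theory
and supersymmetric gauge theory \cite{DK,DHKM}. The original ones
contain a functional determinant that no symmetry cancels. Here we use
integrals of the first kind to estimate those of the second.

The difficulty is visible in charge one. 't~Hooft \cite{H1} found that
an $SU(N)$ instanton with center $x$ and size $\lambda$ has weight
proportional to
\begin{equation}\label{thooft}
(\Lambda\lambda)^{11N/3}\lambda^{-5}\,d\lambda\,d^4x,
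\end{equation}
where $\Lambda$ is the renormalization scale. If instantons are treated
as independent \cite{CDG}, the logarithm of the partition function in a
box of side $L$ grows like $L^{11N/3}$ instead of $L^4$, and the gas is
dominated by instantons as large as the box. This is the infrared
problem of the instanton gas.

In two-dimensional sigma models the analogous divergence disappears
when the exact multi-instanton measure is used \cite{BL,FFS}, and the
same was soon hoped for in four dimensions \cite{BFST}. Formulas for
multi-instanton determinants were found \cite{CGOT}, but they have
resisted integration. Finite answers were obtained from models in which
instantons repel one another \cite{IM,DP}. The closest rigorous results
known to us concern a fixed charge. Groisser and Parker \cite{GP}
proved that the charge-one integral on $S^4$ is finite. Feehan \cite{F}
proved, under topological and genericity hypotheses, that moduli spaces
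have finite $L^2$ volume, the determinant being omitted.

We now set up the problem. Let $X=\R^4/\Z^4$ and $N\ge2$. Let $E\to X$
be a Hermitian bundle of rank $N$ with $c_1=[dx_1\wedge dx_2]$ and
$c_2=k\ge1$, and fix a connection of constant curvature on $\det E$.
This is 't~Hooft's twisted box \cite{H2}; the twist excludes reducible
solutions. An {\em instanton} is a unitary connection $A$ on $E$,
inducing the given one on $\det E$, whose trace-free curvature $F$ is
anti-self-dual. Let $\M_k$ be the space of instantons modulo gauge
transformations of determinant one. It is a noncompact manifold of
dimension $4n$, where throughout the paper
\[
n=Nk.
\]
We give $\M_k$ the $L^2$ metric. Let $\Delta_A=d_A^*d_A$ act on
sections of $\mathfrak{su}(E)$, and let $\Delta^1_A$ be the gauge-fixed
Hessian of the action on 1-forms. The one-loop weight is
$\det\Delta_A\,(\det'\Delta^1_A)^{-1/2}$, with zeta-regularized
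determinants. The nonzero spectrum of $\Delta^1_A$ consists of four
copies of the spectrum of $\Delta_A$, so the integral to be studied is
\begin{equation}\label{zk}
Z_k=\int_{\M_k}(\det\Delta_A)^{-1}\,dvol .
\end{equation}
On a torus of side $L$ the volume form acquires a factor $L^{4n}$ and
the determinant a factor $L^{n/3}$. Absorbing the coupling constant and
all other fixed factors per instanton into $\Lambda>0$, we obtain the
partition function
\begin{equation}\label{zl}
Z(L)=1+\sum_{k\ge1}(\Lambda L)^{11n/3}Z_k .
\end{equation}

The problem can now be stated. {\it Is every $Z_k$ finite, does the
series (\ref{zl}) converge, and does $\log Z(L)$ grow like the volume?}
All three answers are yes.

\begin{theorem}\label{main1}
There is a constant $C$, depending only on $N$, such that for all
$k\ge1$,
\[
C^{-n}n^{-11n/12}\ \le\ Z_k\ \le\ C^nn^{-11n/12}.
\]
More generally, if $0\le s<12(1-1/N)$, then
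\begin{equation}\label{general}
\log\int_{\M_k}(\det\Delta_A)^{-s}\,dvol
=-\Big(1-\frac{s}{12}\Big)n\log n+O(n),
\end{equation}
with an implied constant depending only on $N$ and $s$.
\end{theorem}

With exponent $s$, the weight (\ref{thooft}) becomes
$\lambda^{4N-5-sN/3}d\lambda\,d^4x$. So the restriction on $s$ is
exactly the condition that a single small instanton be integrable.

After division by $Z(L)$, the terms of (\ref{zl}) define a probability
measure on instantons of all charges on the torus of side $L$, the
first term standing for charge zero. Define the {\em size} of an
instanton at $x$ to be the radius of the largest ball about $x$
carrying charge at most $3/4$.

\begin{theorem}\label{main2}
The series (\ref{zl}) converges for every $L$. There is a constant $C$,
depending only on $N$, such that the following hold when
$\Lambda L\ge C$.

(a) $C^{-1}(\Lambda L)^4\le\log Z(L)\le C(\Lambda L)^4$.

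(b) The expected charge lies between $C^{-1}(\Lambda L)^4$ and
$C(\Lambda L)^4$.

(c) For $a\ge2$, the expected charge carried by points at which the
size lies outside $[(a\Lambda)^{-1},a\Lambda^{-1}]$ is at most
$C(\Lambda L)^4/\log a$.
\end{theorem}

Thus the geometry of moduli space supplies its own infrared cutoff, at
the length $\Lambda^{-1}$. We do not prove that $L^{-4}\log Z(L)$ has
a limit, and we treat only the twisted torus. The theorems concern the
one-loop gas of exact instantons, and make no claim about
instanton--anti-instanton configurations or the full quantum theory.

The method comes from the work of Groisser and Sadun \cite{GS} on the
simple type condition. They represent Donaldson's point class by a form
$\mu_d(p)$ attached to a point $p$. Integrals of products of these
forms over compact cycles do not depend on the points. On the other
hand, they show that near the boundary of moduli space
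$\mu_d(p)\wedge\mu_d(q)$ is concentrated on bubbles close to $p$ and
$q$, of size comparable to ${\rm dist}(p,q)$. They use this to measure
the share of an invariant that comes from the boundary. We argue in the
opposite direction. If the point forms are {\em positive}, the boundary
cannot contribute more than the whole invariant, wherever the points
are, and this limits the measure of the set of instantons with many
small bubbles.

The forms $\mu_d(p)$ have no evident positivity, so we replace them by
2-forms $\theta_p$ built from the hyperk\"ahler structure. The product
$\theta_{p_1}\wedge\cdots\wedge\theta_{p_n}$ assigns to each instanton
a random set of $n$ points of $X$, and we prove that after averaging
over $\M_k$ these points are independent and uniformly distributed.
Physicists will recognize this as the constancy of gluino correlators
in supersymmetric Yang-Mills theory \cite{NSVZ}. What has to be proved
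is that the boundary of moduli space does not spoil it. For that we use
a second tool from \cite{GS}, the approximate tangent vectors
$\iota_VF$.

The paper is arranged as follows. In \S\ref{model} we solve a model
problem, bounding the crowding of $n$ independent points. In
\S\ref{forms} we construct the point forms, and in \S\ref{boundary} we
show that Stokes' theorem applies to them. In \S\ref{determinant} we
estimate $\det\Delta_A$ in terms of a quantity $S(A)$ that measures the
concentration of curvature. In \S\ref{partition} we state the main
technical result, Proposition \ref{compare}, which says that
concentration forces crowding, and deduce both theorems. That
proposition is proved in \S\ref{proofcompare}. The appendix contains a
lower bound for the spectrum of $\Delta_A$, and extracts the volume of
$\M_k$ from theorems of Mukai and Yoshioka.

\medskip\noindent{\bf Notation.} We use the norm $|a|^2=-\tr a^2$ on
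$\mathfrak{su}(N)$, so that $\int|F|^2=8\pi^2k$, and set
\[
q=\frac{N}{8\pi^2}|F|^2,\qquad \ell=\frac14n^{-1/4},\qquad
\Box=\sum_i\partial_i^2 .
\]
We identify densities with measures. Thus $q(X)=n$, and one unit of
charge has $q$-mass $N$. The average over $\M_k$ with respect to $dvol$
is written $\Av$. We write $x\lesssim y$ for $x\le Cy$. Except in
\S\ref{boundary}, constants never depend on $k$ or $A$.

\section{The Model Calculation}\label{model}

For a finite measure $\rho$ on $X$ and $0<\sigma\le\ell$, define
\begin{equation}\label{crowding}
e_\sigma(\rho)=\frac1{|B_\sigma|}\int_X
\big(\rho(B(y,\sigma))-1\big)_+\,dy,\qquad
\Cr(\rho)=\int_0^\ell e_\sigma(\rho)\,\frac{d\sigma}\sigma ,
\end{equation}
where $|B_\sigma|$ is the volume of a ball of radius $\sigma$. We call
$\Cr(\rho)$ the {\em crowding} of $\rho$. It is a convex function of
$\rho$. Our model problem is to bound it for $n$ independent points.

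\begin{lemma}\label{iid}
For $0\le t<4$ there is a constant $C_t$ such that
\[
\int_{X^n}\exp\big(t\,\Cr(\delta_{p_1}+\cdots+\delta_{p_n})\big)\,
dp_1\cdots dp_n\le C_t^n .
\]
\end{lemma}

\pf Add the points one at a time. If the new point $p$ is at distance
$d$ from the earlier ones, then $e_\sigma$ increases by at most 1, and
does not change unless $d<2\sigma$. So $\Cr$ increases by at most
$\log_+(2\ell/d)$. Whatever the earlier points are,
\[
\int_X\max(1,2\ell/d)^t\,dp\le
1+n\int_{|z|\le2\ell}(2\ell/|z|)^t\,dz\le C_t,
\]
because $n\ell^4$ is constant. \qed

Lower bounds for the crowding will come from the following remark.

\begin{lemma}\label{lower}
If $0\le\phi\le1$ and $\phi$ is supported in a union of $J$ balls of
radius $\sigma'$, then
$e_\sigma(\rho)\ge\int\phi\,d\rho-J(1+\sigma'/\sigma)^4$.
\end{lemma}

\pf In (\ref{crowding}), integrate only over the union of the
concentric balls of radius $\sigma+\sigma'$, drop the positive part,
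and use Fubini's theorem. \qed

\section{Point Forms on Moduli Space}\label{forms}

We need two global facts, which are proved in the appendix.

\begin{prop}\label{global}
(a) For every instanton, the first eigenvalue of $\Delta_A$ satisfies
$\mu_1\gtrsim n^{-6}$.

(b) $C^{-n}\le n!\,\Vol(\M_k)\le C^n$.
\end{prop}

Let $I_0=1$, and let $I_1,I_2,I_3=I_1I_2$ be the complex structures on
1-forms defined by the standard self-dual 2-forms. The tangent space
$H_A=\ker d_A^*\cap\ker d_A^+$ of $\M_k$ is cut out by the four
equations $d_A^*I_\alpha a=0$. Since $F^+=0$, we have
$d_A^*I_\alpha d_A=0$ for $\alpha\ne0$. Hence the images of the four
operators $I_\alpha d_A$ are mutually orthogonal, and the orthogonal
projection onto $H_A$ is
\begin{equation}\label{proj}
\pi c=c-\sum_{\alpha=0}^3I_\alpha d_Au_\alpha,\qquad
\Delta_Au_\alpha=d_A^*I_\alpha^{-1}c .
\end{equation}
By Proposition \ref{global}(a), all instantons are irreducible and
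unobstructed. As is well known, the $I_\alpha$ make $\M_k$
hyperk\"ahler. Thus
\[
\Omega(a,b)=\lb I_2a,b\rb_{L^2}+i\lb I_3a,b\rb_{L^2}
\]
is a parallel form of type $(2,0)$ for $I_1$, and
$\Omega^n\wedge\bar\Omega^n$ is a constant multiple of $dvol$. We also
record the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\Delta_A^1=\sum_\alpha I_\alpha d_Ad_A^*I_\alpha^{-1}
=\nabla^*\nabla+{\cal F},\qquad
({\cal F}a)_j=2\sum_i[F_{ij},a_i].
\end{equation}

Let $T$ be a symmetric endomorphism of $H_A$ commuting with the
$I_\alpha$. Then $H_A$ is an orthogonal sum of $n$ quaternionic lines
on each of which $T$ is a real scalar. Let $\Det T$ be the product of
these $n$ scalars (the Moore determinant). The $(2,0)$-form
$\theta_T=\Omega(T\cdot,\cdot)$ satisfies
\begin{equation}\label{moore}
\theta_T^n=(\Det T)\,\Omega^n .
\end{equation}
This dictionary is taken from quaternionic pluripotential theory
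\cite{AV}.

For $p\in X$ define $T_p$ by $\lb T_pa,a\rb_{L^2}=|a(p)|^2$. For a
smooth real function $w$, let $T_w=\int w(p)T_p\,dp$, so that
$T_wa=\pi(wa)$. Write $\theta_p$ and $\theta_w$ for the corresponding
forms, and define
\begin{equation}\label{defP}
P_A(p_1,\dots,p_n)=
\frac{\theta_{p_1}\wedge\cdots\wedge\theta_{p_n}}{\Omega^n},\qquad
\rho_A(p)=\frac14\tr T_p=\frac14\sum_{j=1}^{4n}|a_j(p)|^2,
\end{equation}
where $\{a_j\}$ is an orthonormal basis of $H_A$.

\begin{lemma}\label{process}
$P_A$ is a symmetric probability density on $X^n$, under which the mean
of $\delta_{p_1}+\cdots+\delta_{p_n}$ is $\rho_A$.
\end{lemma}

\pf Each $T_p$ is a nonnegative combination of projections onto
quaternionic lines. If $\Pi_1,\dots,\Pi_n$ are such projections, then
$\theta_{\Pi_i}^2=0$, and so
$n!\,\theta_{\Pi_1}\wedge\cdots\wedge\theta_{\Pi_n}
=\Det(\sum\Pi_i)\,\Omega^n$. Hence $P_A\ge0$. By (\ref{moore}),
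\begin{equation}\label{generating}
\int_{X^n}w(p_1)\cdots w(p_n)\,P_A\,dp=\Det T_w .
\end{equation}
Taking $w=1$ gives total mass 1, and differentiating at $w=1$ gives the
mean. \qed

\begin{theorem}\label{uniform}
For every smooth real $w$ we have $\Av\Det T_w=(\int_Xw)^n$.
Equivalently, $\Av P_A(p_1,\dots,p_n)=1$ almost everywhere on $X^n$.
\end{theorem}

The equivalence follows from (\ref{generating}), since the products
$w(p_1)\cdots w(p_n)$ span a dense subspace of the symmetric continuous
functions. The theorem reduces the crowding of instantons to the model
problem.

\begin{cor}\label{expcrowd}
For $0\le t<4$ we have $\Av\exp(t\,\Cr(\rho_A))\le C_t^n$.
\end{cor}

\pf By Lemma \ref{process} and Jensen's inequality,
\[
\exp(t\,\Cr(\rho_A))\le
\int_{X^n}\exp\big(t\,\Cr(\textstyle\sum\delta_{p_i})\big)P_A\,dp .
\]
Average over $A$, and apply Theorem \ref{uniform} and Lemma \ref{iid}.
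\qed

In the rest of this section we show that $\Det T_w-(\int w)^n$ is a
divergence. For a smooth function $f$ on $X$, define a function on
$\M_k$ by $\Phi_f=\int f|F|^2$. Since $d_A^*F=0$,
\begin{equation}\label{gradient}
\grad\Phi_f=-2\pi(\iota_{\nabla f}F),
\end{equation}
where $\pi$ is the projection (\ref{proj}). The next lemma is a
relative of Maciocia's theorem \cite{Ma} that on $\R^4$ the function
$\Phi_{|x|^2}$ is a hyperk\"ahler potential.

\begin{lemma}\label{hessian}
For $a\in H_A$,
\[
\sum_{\alpha=0}^3\Hess\Phi_f(I_\alpha a,I_\alpha a)
=2\int_X(\Box f)\,|a|^2 .
\]
\end{lemma}

\pf The geodesic with velocity $a$ has a horizontal lift
$A+ta+\frac12t^2b+\cdots$. Here $b$ is determined by $b\perp H_A$,
$d_A^*b=0$ and $d_A^+b=-[a\wedge a]^+$. Along this path, at $t=0$,
\begin{equation}\label{second}
\frac{d^2}{dt^2}|F|^2=2|d_Aa|^2+2\lb F,d_Ab+[a\wedge a]\rb .
\end{equation}
Replace $a$ by $I_\alpha a$ and sum over $\alpha$. The maps
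$I_1,I_2,I_3$ act trivially on $\Lambda^2_-$, and as the half-turns
about three orthogonal axes on $\Lambda^2_+$. So
$\sum[I_\alpha a\wedge I_\alpha a]=4[a\wedge a]^-$. In particular the
four terms $b$ sum to zero.

Let $J_0=1$, and let $J_1,J_2,J_3$ be the complex structures defined by
the standard anti-self-dual forms. The sixteen matrices
$\frac12J_\beta I_\alpha$ are an orthonormal basis of the $4\times4$
matrices. The components of $\nabla a$ with $\beta=0$ vanish, because
$a\in H_A$. For fixed $\alpha$, the squares of the other three add up
to $\frac12|d_A^-I_\alpha a|^2=\frac12|d_AI_\alpha a|^2$. Hence
$\sum|d_AI_\alpha a|^2=2|\nabla a|^2$.

The four expressions (\ref{second}) therefore add up to
$4|\nabla a|^2+8\lb F,[a\wedge a]\rb$. By (\ref{weitz}) and
$\Delta^1_Aa=0$, this equals $2\Box|a|^2$. Multiply by $f$ and
integrate. \qed

Write $\adj T=(\Det T)T^{-1}$. By the Cayley-Hamilton theorem this is a
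polynomial in $T$ whose coefficients are, up to sign, the elementary
symmetric functions of its $n$ eigenvalues. In particular it is defined
for singular $T$ as well.

\begin{lemma}\label{divergence}
Given $w$, let $\bar w=\int w$, choose $f$ with $\Box f=w-\bar w$, and
put $w_t=\bar w+t\,\Box f$. Then
\[
\frac{d}{dt}\Det T_{w_t}=\frac12\dv Y_t,\qquad
Y_t=(\adj T_{w_t})\grad\Phi_f .
\]
\end{lemma}

\pf Let $\xi=\iota_{\grad\Phi_f}\Omega$, a $(1,0)$-form, and let
$B=\Hess\Phi_f$. Then $d\xi(a,b)=\Omega(Ba,b)+\Omega(a,Bb)$. The
$(2,0)$-part is obtained by replacing $B$ with
$B'=\frac12(B+I_1^{-1}BI_1)$, and
$\Omega(a,B'b)=\Omega(I_2^{-1}B'I_2a,b)$. Therefore, by Lemma
\ref{hessian},
\[
\partial\xi=
\Omega\big(\tfrac12\textstyle\sum_\alpha I_\alpha^{-1}BI_\alpha\,\cdot,
\cdot\big)=\theta_{\Box f}.
\]
So $\theta_{w_t}=\bar w\,\Omega+t\,\partial\xi$ is $\partial$-closed.
As $\bar\Omega^n$ is closed and has top antiholomorphic degree,
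\[
\frac{d}{dt}\,\theta_{w_t}^n\wedge\bar\Omega^n
=d\big(n\,\xi\wedge\theta_{w_t}^{n-1}\wedge\bar\Omega^n\big).
\]
For invertible $T$ and any vector $a$ we have
$\iota_a\Omega=\iota_{T^{-1}a}\theta_T$, and hence
$n\,\iota_a\Omega\wedge\theta_T^{n-1}=\iota_{(\adj T)a}\Omega^n$. By
continuity this holds for all $T$. The form in parentheses is thus the
contraction of $\Omega^n\wedge\bar\Omega^n$ with the $(1,0)$-part of
$Y_t$. Divide by $\Omega^n\wedge\bar\Omega^n$ and take real parts. \qed

\section{The Approximate Tangent Space and the Boundary Term}
\label{boundary}

The manifold $\M_k$ is incomplete, so the integral of a divergence need
not vanish. We show that $Y_t$ can move a bubble but can shrink it only
slowly. As in \cite[\S\S6, 10]{GS}, we compare tangent vectors with the
forms $\iota_VF$, where $V$ is a vector field on $X$. {\em In this
section $k$ and $w$ are fixed, and constants may depend on them.}

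Let $\lambda=\|F\|_\infty^{-1/2}$, which is less than $1/2$, and let
$\Nn=\int|F|^4$. Interior estimates on balls of radius comparable to
$\lambda$, and the Weitzenb\"ock formula for $F$, give
\begin{equation}\label{crude}
\|\nabla^jF\|_\infty\lesssim\lambda^{-2-j}\quad(j\le2),\qquad
\|\nabla F\|_2^2\lesssim\lambda^{-2},\qquad
\lambda^{-4}\lesssim\Nn\lesssim\lambda^{-4}.
\end{equation}
By Uhlenbeck compactness, $\Nn$ is a proper function on $\M_k$.

\begin{defn}{\rm
A vector field $Y$ on $\M_k$ is {\em tame} if at each $A$ it can be
written as $\pi(\iota_VF+b)$, with $\|V\|_{C^1}\lesssim1$ and
$\|b\|_\infty\lesssim|\log\lambda|^{1/2}$. Both $V$ and $b$ may depend
on $A$.}
\end{defn}

\begin{lemma}\label{tame}
If $Y$ is tame, then so is $T_wY$, and
$|d\log\Nn(Y)|\lesssim(\log\Nn)^{1/2}$.
\end{lemma}

\pf Apply (\ref{proj}) to $c=\iota_VF+b$. We claim that
\begin{equation}\label{ubound}
\|u_\alpha\|_\infty\lesssim|\log\lambda|^{1/2}.
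\end{equation}
For constant $V$ the form $\iota_VF$ lies in $H_A$. So in general
$h=d_A^*I_\alpha^{-1}\iota_VF$ satisfies $|h|\lesssim|\nabla V||F|$.
The heat kernel of $\Delta_A$ is dominated by the scalar heat kernel
\cite{HSU}. Together with Proposition \ref{global}(a), this gives
\[
|\Delta_A^{-1}h|(x)\lesssim
\int_X\frac{|F(y)|}{{\rm dist}(x,y)^2}\,dy+\|F\|_2
\lesssim|\log\lambda|^{1/2}.
\]
For the last step, use $|F|\le\lambda^{-2}$ on $B(x,\lambda)$ and the
Schwarz inequality outside it. The remaining part $u$ of $u_\alpha$
solves $\Delta_Au=d_A^*I_\alpha^{-1}b$, so
$\|u\|_2\lesssim\|b\|_2$. Pairing the equation with $(|u|-t)_+u/|u|$
gives
\[
\int_{\{|u|>t\}}\big|d|u|\big|^2\lesssim
\|b\|_\infty^2\,\big|\{|u|>t\}\big|\qquad(t>0).
\]
The De Giorgi-Stampacchia iteration now yields
$\|u\|_\infty\lesssim\|b\|_\infty+\|u\|_2$. This proves
(\ref{ubound}).

Since $\pi I_\alpha d_A(wu_\alpha)=0$, we have
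\[
T_wY=\pi\Big(\iota_{wV}F+wb+\sum_\alpha(I_\alpha dw)\,u_\alpha\Big),
\]
which is tame by (\ref{ubound}).

Finally, $d\Nn(Y)=4\int|F|^2\lb F,d_AY\rb$, where
$Y=\iota_VF+b-\sum I_\alpha d_Au_\alpha$. By the Bianchi identity,
$d_A\iota_VF=\nabla_VF+O(|\nabla V||F|)$, so after an integration by
parts the first term contributes $O(\Nn)$. In the other terms move all
derivatives onto $|F|^2F$. They contribute at most a constant times
\[
|\log\lambda|^{1/2}\int_X
\big(|F|^2|\nabla F|+|F|^2|\nabla^2F|+|F||\nabla F|^2\big),
\]
and by (\ref{crude}) this is $O((\log\Nn)^{1/2}\Nn)$. \qed

\noindent{\bf Proof of Theorem \ref{uniform}}: By (\ref{gradient}),
$\grad\Phi_f$ is tame. Since $\|T_{w_t}\|\le\|w_t\|_\infty$, the
operator $\adj T_{w_t}$ is a polynomial in $T_w$ with bounded
coefficients. So $Y_t$ is tame. Also $\dv Y_t$ is bounded, by Lemma
\ref{divergence}. Let $\chi$ be a cutoff equal to 1 on $[0,1]$ and to 0
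on $[2,\infty)$. Then $\chi_R=\chi(R^{-1}\log\Nn)$ has compact support,
and
\[
\Big|\int_{\M_k}\chi_R\dv Y_t\Big|
=\Big|\int_{\M_k}d\chi_R(Y_t)\Big|\lesssim R^{-1/2}\Vol(\M_k).
\]
The volume is finite, so letting $R\to\infty$ gives $\int\dv Y_t=0$.
Now integrate Lemma \ref{divergence} over $0\le t\le1$. \qed

\section{Localizing the Determinant}\label{determinant}

Fix a number $\nu$ with $1<\nu<N$; from now on constants may depend on
$\nu$. Define the {\em scale} of $A$ at $x$ by
\[
r(x)=\sup\{\sigma\le\ell\ :\ q(B(x,\sigma))\le\nu\}.
\]
This is a positive 1-Lipschitz function. Set
\begin{equation}\label{defS}
m(\sigma)=q(\{r\le\sigma\}),\qquad
S(A)=\int_Xq\log\frac\ell r=\int_0^\ell m(\sigma)\frac{d\sigma}\sigma .
\end{equation}
Since $0\le m\le n$, for any fixed $a,c>0$ we have
\begin{equation}\label{shift}
\int_0^{c\ell}m(a\sigma)\,\frac{d\sigma}\sigma=S(A)+O(n).
\end{equation}

\begin{lemma}\label{scale}
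(a) On $B(x,r(x)/2)$ we have $|\nabla^jF|\le C_j\,r(x)^{-2-j}$.

(b) Let $\sigma<\ell$, let $U\subset X$ be open, and let $U_\sigma$ be
its $\sigma$-neighborhood. Then
$|U\cap\{r\le\sigma\}|\lesssim\sigma^4\,q(U_\sigma\cap\{r\le2\sigma\})$.

(c) $\int_Xr^{-4}\lesssim n+S(A)$.
\end{lemma}

\pf (a) If $r(x)^2|F|$ were not uniformly bounded on
$B(x,3r(x)/4)$, the usual rescaling argument would produce a non-flat
instanton on $\R^4$ of $q$-mass at most $\nu<N$. By removal of
singularities, such an instanton has positive integer charge, and hence
$q$-mass at least $N$; see \cite[\S4.4]{DK}. The bounds on derivatives
follow from interior estimates.

(b) If $r(x)\le\sigma<\ell$, then $q(B(x,\sigma))\ge\nu$ and
$B(x,\sigma)\subset\{r\le2\sigma\}$. Integrate over all such $x\in U$.

(c) We have
$\int r^{-4}=\ell^{-4}+4\int_0^\ell\sigma^{-5}|\{r\le\sigma\}|\,d\sigma$.
Apply (b) and (\ref{shift}). \qed

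Let $K(t,x)$ be the trace of the heat kernel of $\Delta_A$ at $(x,x)$.
Let $K_*(t)$ be the same quantity for the trivial connection of rank
$N^2-1$; it does not depend on $x$. A superscript $U$ will denote
Dirichlet boundary conditions on a domain $U$. By the Feynman-Kac
formula, $K$ is the integral of the trace of holonomy over Brownian
loops at $x$, and $K^U$ is the part coming from loops in $U$. Since
holonomy is orthogonal,
\begin{equation}\label{dominate}
0\le K\le K_*,\qquad |K-K^U|\le K_*-K_*^U .
\end{equation}
Define the {\em deficit} $D(t,x)=K_*(t)-K(t,x)$.

\begin{lemma}\label{deficit}
For $t\le1$ we have $0\le D\lesssim t^{-2}$. For $t\le r(x)^2$ we have
$|D(t,x)-q(x)/6|\lesssim t\,r(x)^{-6}$.
\end{lemma}

\pf The first statement follows from (\ref{dominate}). For the second,
rescale so that $r(x)=1$. By (\ref{dominate}), the connection outside
$B(x,1/4)$ affects $K(t,x)$ only by $O(e^{-c/t})$. By Lemma
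\ref{scale}(a), the heat expansion \cite{G} therefore holds with a
uniform remainder:
\[
K(t,x)=\frac{N^2-1}{(4\pi t)^2}
+\frac1{192\pi^2}\sum_{i,j}\tr({\rm ad}\,F_{ij})^2+O(t).
\]
Since $\tr({\rm ad}\,a)^2=-2N|a|^2$, the middle term is $-q/6$. \qed

\begin{prop}\label{detbound}
For every $\eta>0$,
\[
-C\,(S(A)+n)\ \le\ -\log\det\Delta_A-\frac n{12}\log n\ \le\
\Big(\frac13+\eta\Big)S(A)+C_\eta n .
\]
\end{prop}

\pf By Lemma \ref{deficit}, the zeta function of $\Delta_A$ has
$\zeta(0)=-n/6$. The Mellin formula for $\zeta'(0)$ gives
\[
-\log\det\Delta_A=\int_X\int_0^1\Big(\frac q6-D\Big)\frac{dt}t\,dx
+\int_1^\infty\Tr e^{-t\Delta_A}\,\frac{dt}t+O(n).
\]
For $t\ge1$ we have $\Tr e^{-t\Delta_A}\le K_*(1)e^{-(t-1)\mu_1}$. So
the second integral is $O(\log n)$, by Proposition \ref{global}(a).

For the upper bound, split the inner integral at $t=\epsilon r^2$,
where $0<\epsilon<1$. Use the expansion of Lemma \ref{deficit} below
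this time, and $D\ge0$ above it. For the lower bound, split at $t=r^2$
and use $D\lesssim t^{-2}$ above it. We find
\[
\frac q3\log\frac1r-Cr^{-4}\ \le\
\int_0^1\Big(\frac q6-D\Big)\frac{dt}t\ \le\
\frac q3\log\frac1r+\frac q6\log\frac1\epsilon+C\epsilon r^{-4}.
\]
Now $\int q\log(1/r)=\frac14n\log n+S(A)+O(n)$. Apply Lemma
\ref{scale}(c), and take $\epsilon$ small. \qed

\section{Computing the Partition Function}\label{partition}

Corollary \ref{expcrowd} controls the density $\rho_A$ of tangent
vectors, whereas the determinant is governed by the density $q$ of
curvature. The next proposition connects the two. The idea is that a
small ball of $q$-mass $\nu$ should contain $\nu$ of the random points
on average, and all but one of these count towards the crowding.

\begin{prop}\label{compare}
For every $\eta>0$,
\[
\Cr(\rho_A)\ge\Big(1-\frac1\nu-\eta\Big)S(A)-C_\eta n .
\]
\end{prop}

The proof is postponed to \S\ref{proofcompare}. Combining the
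proposition with Corollary \ref{expcrowd} gives our estimate for the
boundary region.

\begin{cor}\label{expS}
For $0\le t<4(1-1/\nu)$ we have $\Av e^{tS}\le C_t^n$. Consequently
$\Av S\lesssim n$.
\end{cor}

\noindent{\bf Proof of Theorem \ref{main1}}: Given
$0\le s<12(1-1/N)$, choose $\nu<N$ and $\eta>0$ with
$s(\frac13+\eta)<4(1-1/\nu)$. By Proposition \ref{detbound} and
Corollary \ref{expS},
\[
\Av(\det\Delta_A)^{-s}\le C^nn^{sn/12}.
\]
By Jensen's inequality and the other half of Proposition
\ref{detbound},
\[
\Av(\det\Delta_A)^{-s}\ge
n^{sn/12}\exp\big(-Cs(\Av S+n)\big)\ge C^{-n}n^{sn/12}.
\]
Proposition \ref{global}(b) says that
$\log\Vol(\M_k)=-n\log n+O(n)$, and (\ref{general}) follows. The value
$s=1$ is allowed for every $N\ge2$. \qed

\noindent{\bf Proof of Theorem \ref{main2}}: Put $y=(\Lambda L)^4$. By
Theorem \ref{main1}, the $k$-th term of (\ref{zl}) lies between
$(cy/n)^{11n/12}$ and $(Cy/n)^{11n/12}$. Every term is therefore at
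most $e^{Cy}$, and for a suitable $C_1$ the terms with $n\ge C_1y$ are
at most $2^{-n}$. This proves convergence and the upper bound in (a).
For large $y$ there is a term with $cy/6\le n\le cy/3$, which gives the
lower bound. For small $\epsilon$ the terms with $n\le\epsilon y$ add
up to at most $(1+\epsilon y)(C/\epsilon)^{\epsilon y}$, and this is
less than $Z(L)/2$ when $y$ is large. Part (b) follows.

For (c), work on the unit torus. The set on which the size exceeds
$ay^{-1/4}$ is empty if that number exceeds the diameter. Otherwise it
can be covered by $O(ya^{-4})$ balls of radius $ay^{-1/4}$ centered in
the set, each of charge at most $3/4$.

To treat small sizes take $\nu=3N/4$, so that $r$ is the smaller of the
size and $\ell$. Then $4(1-1/\nu)\ge4/3>1/3+1/2$, so the proof of
Theorem \ref{main1} also gives
\[
\int_{\M_k}e^{S/2}(\det\Delta_A)^{-1}dvol\le C^nZ_k .
\]
By Jensen's inequality the expectation of $S$ in charge $k$ is $O(n)$.
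If $n\le C_1y$ and the size at $x$ is less than $a^{-1}y^{-1/4}$, then
$\ell/r(x)\ge a/C$. For $a\ge C^2$ such points carry $q$-mass at most
$2S/\log a$. Terms with $n>C_1y$ are handled in the same way: there
$\ell/r\ge a/(Cn^{1/4})$, so
$q(\{r\le a^{-1}y^{-1/4}\})\log a\le S+n\log(Cn)$, and these terms have
probability at most $2^{-n}$. For $a<C^2$ the assertion follows from
(b). \qed

\section{The Proof of Proposition \ref{compare}}\label{proofcompare}

There are three steps. We first express $\rho_A-q$ as the Laplacian of
a function built from the deficit. We then show that this function is
small around a bounded number of isolated bubbles. Finally we test
against cutoffs at every scale. Scales at which the bubbles are not
isolated produce large errors, but these errors telescope.

Define
\[
\gamma(x)=\int_0^1D(t,x)\,dt,\qquad
\kappa(x)=\int_1^\infty K(t,x)\,dt .
\]

\begin{lemma}\label{density}
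As distributions, $\rho_A=q+\frac12\Box(\gamma-\kappa)$. Moreover
$0\le\gamma\lesssim r^{-2}$, $0\le\kappa\lesssim n^6$, and
$\|\Box\kappa\|_1\lesssim1$.
\end{lemma}

\pf Let $\{u_j\}$ be an orthonormal eigenbasis of $\Delta_A$, with
eigenvalues $\mu_j$. By (\ref{proj}) and (\ref{weitz}), the forms
$\mu_j^{-1/2}I_\alpha d_Au_j$ are an orthonormal eigenbasis of
$\Delta^1_A$ on $H_A^\perp$. Also
\begin{equation}\label{eigen}
|d_Au_j|^2=\mu_j|u_j|^2+\tfrac12\Box|u_j|^2 .
\end{equation}
So the trace $K^1(t,x)$ of the heat kernel of $\Delta^1_A$ satisfies
\[
\tfrac14K^1(t,x)-K(t,x)
=\rho_A(x)+\tfrac12\Box\int_t^\infty K(\tau,x)\,d\tau .
\]
Since $\tr{\cal F}=0$ and $\tr{\cal F}^2=16N|F|^2$, the heat expansion
\cite{G} shows that as $t\to0$ the left side tends to
$\frac14(32\pi^2)^{-1}\tr{\cal F}^2=q$. On the right we may replace $K$
by $-D$ for $\tau\le1$, because $K_*$ is independent of $x$. This gives
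the identity.

The bound on $\gamma$ follows from Lemmas \ref{scale}(a) and
\ref{deficit}. Next, $\kappa\le K_*(1)/\mu_1\lesssim n^6$. Finally,
(\ref{eigen}) gives $\|\Box\kappa\|_1\le4\Tr e^{-\Delta_A}\le4K_*(1)$.
\qed

\begin{lemma}\label{small}
Put $\Gamma(x,\sigma)=\sigma^{-2}\int_{B(x,3\sigma)}\gamma$.

(a) If $4\sigma\le\ell$, then
$\Gamma(x,\sigma)\lesssim1+q(B(x,4\sigma))^{1/2}$.

(b) For every $\eta>0$ there is an $R\ge8$ with the following property.
For every $Q\ge1$ there is a $\delta\in(0,1)$ such that
$\Gamma(x,\sigma)\le\eta$ whenever
\[
R\sigma\le\ell,\qquad q(B(x,R\sigma))\le Q,\qquad
q\big(B(x,R\sigma)\cap\{r>\delta\sigma\}\big)\le\delta .
\]
\end{lemma}

\pf Rescale so that $\sigma=1$, and write $B_a=B(x,a)$. By Lemma
\ref{scale}(b),
\begin{equation}\label{distribution}
|B_3\cap\{r\le\tau\}|\lesssim\min\big(1,\tau^4q(B_4)\big)
\qquad(\tau\le1).
\end{equation}
Since $\gamma\lesssim r^{-2}$, part (a) follows by integrating against
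$\tau^{-3}d\tau$.

For (b), fix $R$ and $Q$, and consider any sequence of instantons and
balls satisfying the hypotheses with $\delta\to0$. The charge $k$ and
the size of the rescaled torus may vary. It suffices to show that
$\limsup\int_{B_3}\gamma\le CR^{-2}$, with $C$ independent of $R$ and
$Q$.

The part of $\{r\le\delta\}$ in $B_{R-\delta}$ is covered by at most
$Q$ balls of radius $2\delta$. After passing to a subsequence, there is
thus a finite set $\Sigma$ such that the energy tends to zero on
compact subsets of $B_R\setminus\Sigma$. This domain is simply
connected. By Uhlenbeck compactness, the connections on
$\mathfrak{su}(E)$ converge there, smoothly on compact sets and modulo
gauge, to the trivial connection.

Let $y\in B_3\setminus\Sigma$, and let $U$ be a smooth domain
containing $y$ with compact closure in $B_R\setminus\Sigma$. By
(\ref{dominate}), at $(t,y)$,
\[
D\le|K_*^U-K^U|+2(K_*^{B_R}-K_*^U)+2(K_*-K_*^{B_R}).
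\]
For fixed $t$, the first term tends to zero along the sequence. The
second tends to zero as $U$ exhausts $B_R\setminus\Sigma$, because
Brownian loops almost surely miss $\Sigma$. The third comes from loops
that leave $B_R$, and is $O(t^{-2}e^{-cR^2/t})$ throughout the range of
integration defining $\gamma$. Furthermore $r(y)$ stays bounded below,
so by Lemma \ref{deficit}, $D(t,y)$ is dominated by a fixed multiple of
$\min(1,t^{-2})$. Integrating in $t$ gives
$\limsup\gamma(y)\le CR^{-2}$.

By (\ref{distribution}), the functions $\gamma$ are bounded in
$L^{3/2}(B_3)$, and so are uniformly integrable. The pointwise bound
can therefore be integrated over $B_3$. \qed

\noindent{\bf Proof of Proposition \ref{compare}}: Given
$\eta\in(0,1)$, take $R$ from Lemma \ref{small}(b). Choose $Q$ with
$R^4Q^{-1/2}\le\eta$, and take the corresponding $\delta$. Choose also
$a\ge R$ with $(1+3/a)^4\le1+\eta$. Below, constants written $C$ or
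hidden in $\lesssim$ do not depend on $\eta$.

Fix $\sigma\le\ell/a$, and let $x_1,\dots,x_J$ be a maximal
$2\sigma$-separated subset of $\{r\le\sigma\}$. The balls
$B(x_i,\sigma)$ are disjoint, lie in $\{r\le2\sigma\}$, and each have
$q$-mass at least $\nu$. In particular $J\le m(2\sigma)\le n$. Take a
cutoff $0\le\phi\le1$, equal to 1 on $\bigcup B(x_i,2\sigma)$ and
supported in $\bigcup B(x_i,3\sigma)$, with
$|\Box\phi|\lesssim\sigma^{-2}$. Then $\int\phi q\ge\nu J$ and
$\int\phi q\ge m(\sigma)$, so that
$\int\phi q-J\ge(1-1/\nu)m(\sigma)$. By Lemma \ref{lower},
\begin{equation}\label{onescale}
e_{a\sigma}(\rho_A)\ge\Big(1-\frac1\nu\Big)m(\sigma)-\eta\,m(2\sigma)
-\Big|\int\phi\,(\rho_A-q)\Big| .
\end{equation}
Since $\|\Box\phi\|_1\lesssim n\sigma^2$, Lemma \ref{density} gives
\begin{equation}\label{error}
\Big|\int\phi\,(\rho_A-q)\Big|\lesssim
\sum_{i=1}^J\Gamma(x_i,\sigma)+\min(1,n^7\sigma^2).
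\end{equation}
The balls $B_i=B(x_i,R\sigma)$ lie in $\{r\le2R\sigma\}$, and each
point belongs to $O(R^4)$ of them. We divide the sum into three parts.

\medskip\noindent
\underline{Case 1: $q(B_i)>Q$.} By Lemma \ref{small}(a),
$\Gamma(x_i,\sigma)\lesssim Q^{-1/2}q(B_i)$. These terms add up to at
most $C\eta\,m(2R\sigma)$.

\medskip\noindent
\underline{Case 2: $q(B_i)\le Q$ and
$q(B_i\cap\{r>\delta\sigma\})\le\delta$.} By Lemma \ref{small}(b),
these terms add up to at most $\eta J\le\eta\,m(2R\sigma)$.

\medskip\noindent
\underline{Case 3: the remaining balls.} Here
$\Gamma(x_i,\sigma)\lesssim
Q^{1/2}\delta^{-1}q(B_i\cap\{r>\delta\sigma\})$, again by Lemma
\ref{small}(a). These terms add up to at most
$C_\eta\,(m(2R\sigma)-m(\delta\sigma))$.

\medskip
Substituting in (\ref{onescale}) and (\ref{error}), we obtain
\begin{align*}
e_{a\sigma}(\rho_A)\ \ge\ &\Big(1-\frac1\nu\Big)m(\sigma)
-C\eta\,m(2R\sigma)\\
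&-C_\eta\big(m(2R\sigma)-m(\delta\sigma)\big)-C\min(1,n^7\sigma^2).
\end{align*}
Integrate against $d\sigma/\sigma$ over $(0,\ell/a)$ and use
(\ref{shift}). In the third term the two copies of $S(A)$ cancel, and
the fourth term contributes $O(\log n)$. Hence
$\Cr(\rho_A)\ge(1-1/\nu-C\eta)S(A)-C_\eta n$. As $\eta$ was arbitrary,
the proposition follows. \qed

\section{Appendix}

It remains to prove Proposition \ref{global}. The only earlier result
used here is Lemma \ref{scale}(a), with $\nu=3/2$, and its proof did
not depend on that proposition.

\medskip\noindent{\bf Proof of Proposition \ref{global}(a)}: An almost
parallel section would split $E$ away from the bubbles, and we show
that the flux forbids this. Let $\epsilon>0$ be a small constant
depending on $N$, and put $\sigma=\epsilon n^{-3/2}$. Suppose that
$\Delta_Au=\mu u$, with $\|u\|_2=1$ and
$0\le\mu\le\epsilon^2\sigma^4=\epsilon^6n^{-6}$.

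The set $\{r\le\sigma\}$ is covered by at most $n$ closed balls of
radius $2\sigma$. Let $W\subset\R/\Z$ be the union of all their
coordinate projections, so that $|W|\le16\epsilon n^{-1/2}$. Let
$U=X\setminus W^4$. This is a union of coordinate 3-tori, and any two
of its points are joined within it by a path of bounded length.

Since $d_A^*F=0$, the form $d_Au$ satisfies
$(\nabla^*\nabla+{\cal F})d_Au=\mu\,d_Au$. On $U$ we have $r>\sigma$,
so Lemma \ref{scale}(a) and the mean value inequality give
$|d_Au|\lesssim\sigma^{-2}\mu^{1/2}\le\epsilon$ there. The eigenvalues
of $iu$ are thus constant on $U$ up to $O(\epsilon)$. Domination of
heat kernels gives $\|u\|_\infty\lesssim1$, so $\int_U|u|^2\ge1/2$. As
$u$ is trace-free, its spectrum has a gap of definite size throughout
$U$. We obtain a smooth spectral projection $\Pi$ of $E|_U$, of some
rank $j$ with $0<j<N$, satisfying $|\nabla\Pi|\lesssim\epsilon$.

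The 2-tori $\{(x_3,x_4)=y\}$ with $y\notin W^2$ lie in $U$ and are
homotopic there. So the image of $\Pi$ has the same degree $d\in\Z$ on
all of them. Let $\hat F$ be the full curvature of $E$. Average the
Chern-Weil formula for $d$ over these $y$. Since
$\|\hat F\|_2\lesssim n^{1/2}$ and the omitted set has volume $|W|^2$,
the Schwarz inequality gives
\[
d=\frac i{2\pi}\int_U\tr(\Pi\hat F_{12})+O(\epsilon).
\]
The same formula, with $\hat F_{34}$, holds for the degree $d'$ on the
orthogonal 2-tori. But $\frac i{2\pi}(\hat F_{12}+\hat F_{34})$ is
$1/N$ times the identity, because $F^+=0$. Hence
$d+d'=j/N+O(\epsilon)$, which is impossible for small $\epsilon$. \qed

\noindent{\bf Proof of Proposition \ref{global}(b)}: Regard $X$ as an
abelian surface with coordinates $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$,
polarized by $dx_1\wedge dx_2+dx_3\wedge dx_4$. Then $E$ has rank $N$,
degree 1 and Euler characteristic $-k$, and its Mukai vector $v$ has
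$v^2=2n$. Rank and degree are coprime, so semistable sheaves are stable.
We use the following known results.

(i) $\M_k$ is the moduli space of stable bundles with these invariants
and fixed determinant \cite{D}. It is open in the corresponding moduli
space $\overline\M$ of stable torsion-free sheaves, which is smooth and
projective of complex dimension $2n$. The form $\Omega$ extends to a
holomorphic symplectic form on $\overline\M$ \cite{Mu}. Its class is a
universal nonzero multiple of the class obtained by multiplying
${\rm ch}_2$ of the universal sheaf by $dz_1\wedge dz_2$ and
integrating over $X$ \cite[Chapter 10]{HL}.

(ii) The length-$l$ quotients of a bundle of rank $N$ form a scheme of
dimension $(N+1)l$ \cite[Theorem 6.A.1]{HL}. So the sheaves of colength
$l\ge1$ in their double duals form a set of dimension at most
$2N(k-l)+(N+1)l<2n$, and $\M_k$ has full measure in $\overline\M$.

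(iii) By \cite[Theorems 0.1 and 0.2]{Y}, $\overline\M$ is nonempty. For
$n\ge3$, the determinant of the Fourier-Mukai transform defines a
fibration $\overline\M\to X$. Its fiber ${\cal K}$ is simply connected
and is a deformation of a generalized Kummer variety of complex
dimension $2j$, where $j=n-1$. The map $v^\perp\to H^2({\cal K})$
induced by the Chern character of the universal sheaf is an isometry
for the Beauville form $(\cdot,\cdot)$. On such a manifold the Fujiki
relation (see \cite{R}) reads
\[
\frac1{(2j)!}\int_{\cal K}\beta^{2j}
=\frac{j+1}{2^j\,j!}\,(\beta,\beta)^j .
\]

Now ${\rm Re}\,\Omega$ is a K\"ahler form of the $L^2$ metric. By (i)
and (ii),
$\Vol(\M_k)=\int_{\overline\M}({\rm Re}\,\Omega)^{2n}/(2n)!$, which is
finite and positive for every $k$. Let $n\ge3$. By (i) and (iii), the
Beauville square of $[{\rm Re}\,\Omega]$ on ${\cal K}$ is a positive
constant $2c$ independent of $k$. So ${\cal K}$ has volume
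$nc^{n-1}/(n-1)!$.

The group $\R^4$ acts holomorphically on $\overline\M$, by translation
followed by the flat twist that restores the determinant. On $\M_k$ a
constant vector $V$ generates the field $\iota_VF$. These fields span a
quaternionic line, and $\|\iota_VF\|_2^2=4\pi^2k|V|^2$. They are
$\Omega$-orthogonal to the fibers, which carry no holomorphic 1-forms.
The Fourier-Mukai transform interchanges translations and flat twists.
Since the transform of $E$ has rank $-k$ and $c_1^2=0$, the vector $V$
acts on the base as translation by $\pm kV$; see \cite[\S4]{Y}. The
base therefore has volume $(4\pi^2k)^2k^{-4}$, and
\[
\Vol(\M_k)=16\pi^4N^2\,\frac{c^{n-1}}{n!}\qquad(n\ge3).
\]
This proves (b). \qed

\end{document}
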